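\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of posterior contraction for scalar diffusions
observed at low frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diffusion reflected in $[0,1]$, with unknown drift $b$ and diffusion
coefficient $\sigma$, is observed at times $0,\Delta,\dots,n\Delta$, where
$\Delta$ is fixed. Nickl and S\"ohl gave conditions on a prior for
$(\sigma,b)$ under which the posterior contracts at the minimax rates. We give
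a short, self-contained proof of their theorem, under somewhat weaker
hypotheses. It rests on one identity between the eigenfunctions of two
generators and one exponential moment bound for Markov chains. No spectral
estimators, Green functions or empirical process inequalities are needed.
\end{abstract}

\section{Introduction}

Suppose that a solution of
\[
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t
\]
is recorded only at multiples of a fixed time step $\Delta>0$. The data then
form a Markov chain with transition operator $P=e^{\Delta L}$, where $L$ is the
generator, and recovering $(\sigma,b)$ is a nonlinear inverse problem. Hansen,
Scheinkman and Touzi \cite{HST} showed that the invariant density $\mu$ and one
eigenpair of $P$ identify the coefficients. For diffusions reflected in an
interval, Gobet, Hoffmann and Rei\ss\ \cite{GHR} built estimators on this fact.
They found the minimax rates $n^{-s/(2s+3)}$ for $\sigma^2$ and
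$n^{-(s-1)/(2s+3)}$ for $b$, when $\sigma$ has $s$ derivatives and $b$ has
$s-1$.

Nickl and S\"ohl \cite{NS} proved that posterior distributions attain these
rates. They follow the testing method of Ghosal, Ghosh and van der Vaart
\cite{GGV}, which requires a bound on the information distance and a family of
tests. For the first they compute Green functions, apply an operator Lipschitz
inequality, and estimate the result by multiplier theorems in Besov spaces. For
the second they derive empirical process inequalities from \cite{Ad} and apply
them to the spectral estimators of \cite{GHR}, whose perturbation and bias
analysis they import. Nickl \cite{N} later gave PDE proofs, in any dimension,
for the divergence form model; see also Alberti et al.\ \cite{ABJN}. The
contraction theorems there concern a known, constant $\mu$ and a diffusivity
known near the boundary, so they do not contain the theorem of \cite{NS}.

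We prove that theorem in full, using only textbook results. Two observations
remove most of the work.

$\bullet$ \emph{One identity controls both the forward and the inverse
problem.} Pairing an eigenfunction of $L$ with an eigenfunction of the true
generator $L_0$ gives the identity \eqref{key} below. Summed over all pairs, it
bounds the distance between the transition densities. Applied to the first
nonconstant eigenfunction $u$ of $L_0$, it bounds the error in $(\sigma^2,b)$
in terms of $(P-P_0)u$ and $\mu-\mu_0$.

$\bullet$ \emph{No eigenfunction has to be estimated.} A test may use $u$,
since $u$ depends only on the null hypothesis. The two functions $(P-P_0)u$ and
$\mu-\mu_0$ can therefore be detected by plain sample averages. The optimal
rates appear because $Pu$ has $s+1$ derivatives, although the transition
density in general has only $s$. A single exponential moment bound controls
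both the errors of the tests and the denominator of the posterior.

\smallskip

Several ingredients come from earlier work. The idea of viewing $P$ as a
Lipschitz function of an inverse of $L$ is taken from \cite{NS}. Expanding in
two eigenbases is the usual way to prove Hilbert--Schmidt Lipschitz bounds such
as that of \cite{Ki}. Lemma~\ref{stab} adapts the stability argument of
\cite{N}, also used in \cite{ABJN}, to a weak formulation with unknown $\mu$.
The averages that detect $(P-P_0)u$ are martingale estimating functions of
Kessler and S\o rensen \cite{KS}, and building Bayesian tests from
concentration bounds follows Gin\'e and Nickl \cite{GN}. Lemma~\ref{mom} is an
elementary form of the perturbation method of Lezaud \cite{Le}; see also
\cite{JSF}. The lower bound in Proposition~\ref{dens} is Nash's argument
\cite{Na,FS}, which is very short in dimension one. Negative moments of
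likelihood ratios were used to bound posterior denominators by Shen and
Wasserman \cite{SW}.

\section{Main results}

\subsection{The model}

Fix $s\ge2$ and $\Delta,D,d>0$. We write $H^\tau$ for the $L^2$-Sobolev spaces
on $[0,1]$, and $\|\cdot\|_2$ for the Lebesgue $L^2$-norm on $[0,1]$ or
$[0,1]^2$. The parameter space is
\[
\Theta_s=\big\{\vt=(\sigma,b):\ \|\sigma\|_{H^s}\le D,\
\|b\|_{H^{s-1}}\le D,\ \sigma^2\ge d\big\}.
\]
The class of the same name in \cite{NS} is a subset of this one. There one also
requires $b=\sigma'=0$ at the endpoints and uniform bounds on $\sigma,b$ and on
$\sigma',\sigma'',b'$.

For $\vt\in\Theta_s$ let $X$ be the reflected diffusion
\[
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t+dR_t,\qquad X_t\in[0,1],
\]
where the reflection term $R$ is continuous, has bounded variation, and moves
only when $X_t\in\{0,1\}$; see \cite{SV} for existence. Its invariant density
$\mu$ is given by
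\begin{equation}\label{muS}
\mu=\frac{2S}{\sigma^2},\qquad
S(x)=S(0)\exp\Big(\int_0^x\frac{2b}{\sigma^2}\Big),
\end{equation}
with $S(0)$ chosen so that $\int\mu=1$. Note that $S'=b\mu$. We write $\PP_\vt$
and $\E_\vt$ for the law and expectation when $X_0$ has density $\mu$, and
$p(x,y)$ for the transition density at time $\Delta$. Dependence on $\vt$ is
usually suppressed. A subscript $0$ on $\sigma,b,\mu,S,p,P,\E$ refers to the
fixed true parameter $\vt_0\in\Theta_s$.

Put $X^{(n)}=(X_0,X_\Delta,\dots,X_{n\Delta})$ and
$Z_i=(X_{(i-1)\Delta},X_{i\Delta})$. A prior $\Pi$ on $\Theta_s$, with a
$\sigma$-field for which the likelihood and the sets below are measurable, has
the posterior
\[
\Pi(\mathcal A\mid X^{(n)})
=\frac{\int_{\mathcal A}\Lambda_\vt\,d\Pi(\vt)}{\int\Lambda_\vt\,d\Pi(\vt)},
\qquad
\Lambda_\vt=\frac{\mu}{\mu_0}(X_0)\prod_{i=1}^n\frac{p}{p_0}(Z_i).
\]

\subsection{The contraction theorem}

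We measure prior mass with the distance
\[
\rho(\vt)=\|\mu-\mu_0\|_2
+\sup_{0\le x\le1}\Big|\int_0^x(\sigma^{-2}-\sigma_0^{-2})\Big|.
\]

\begin{theorem}\label{main}
Let $\vt_0\in\Theta_s$ and $0<A<B<1$. Let $\eps_n\to0$ with
$\eps_n\gtrsim n^{-(s+1)/(2s+3)}$. Suppose that the priors $\Pi=\Pi_n$ on
$\Theta_s$ satisfy, for some $C_0>0$ and all large $n$,
\begin{equation}\label{prior}
\Pi\big(\rho(\vt)\le C_0\eps_n\big)\ge e^{-C_0n\eps_n^2}.
\end{equation}
Then there is a constant $M$ such that, for all large $n$,
\[
\E_0\,\Pi\Big(\|\sigma^2-\sigma_0^2\|_{L^2[A,B]}>M\eps_n^{\frac s{s+1}}
\ \text{ or }\ \|b-b_0\|_{L^2[A,B]}>M\eps_n^{\frac{s-1}{s+1}}
\ \Big|\ X^{(n)}\Big)\le 2e^{-n\eps_n^2}.
\]
\end{theorem}

The lower bound on $\eps_n$ is equivalent to
\begin{equation}\label{dim}
\eps_n^{-1/(s+1)}\lesssim n\eps_n^2,
\end{equation}
so in particular $n\eps_n^2\to\infty$. To recover the result of \cite{NS},
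recall the dual Besov norm
$\|f\|_{(B^\tau_{1\infty})^*}=\sup\{|\int f\phi|:
\|\phi\|_{B^\tau_{1\infty}}\le1\}$.

\begin{corollary}[Theorem 1 of \cite{NS}]\label{cor}
Let $\vt_0\in\Theta_s$, $0<A<B<1$ and
$n^{-(s+1)/(2s+3)}\lesssim\eps_n\lesssim n^{-3/8}(\log n)^{-1/2}$. Suppose that
$\Pi=\Pi_n$ satisfies $\Pi(\Theta_s)=1$ and, for some $C>0$ and all large $n$,
\[
\Pi\Big(\|\mu-\mu_0\|_2+\|\sigma^{-2}-\sigma_0^{-2}\|_{(B^1_{1\infty})^*}
+\|b-b_0\|_{(B^2_{1\infty})^*}<\eps_n\Big)\ge e^{-Cn\eps_n^2}.
\]
Then for some constant $M$, in $\PP_{\vt_0}$-probability,
\[
\Pi\Big(\|\sigma^2-\sigma_0^2\|_{L^2[A,B]}>Mn\eps_n^3\ \text{ or }\
\|b-b_0\|_{L^2[A,B]}>Mn^2\eps_n^5\ \Big|\ X^{(n)}\Big)\to0 .
\]
\end{corollary}

\begin{proof}
The second difference of $1_{[0,x]}$ with step $h$ has $L^1$-norm at most $2h$.
These indicators are therefore bounded in $B^1_{1\infty}$, uniformly in $x$,
and
$\rho(\vt)\lesssim\|\mu-\mu_0\|_2+
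\|\sigma^{-2}-\sigma_0^{-2}\|_{(B^1_{1\infty})^*}$. Thus \eqref{prior} holds.
By \eqref{dim}, $\eps_n^{s/(s+1)}\lesssim n\eps_n^3$ and
$\eps_n^{(s-1)/(s+1)}\lesssim n^2\eps_n^5$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{remark}\emph{Comparison of the statements.}
For $\eps_n\simeq n^{-(s+1)/(2s+3)}$ both results give the minimax rates. When
$\eps_n$ is of larger order, the rates of Theorem~\ref{main} are faster.
Theorem~\ref{main} also needs no small ball condition on $b-b_0$ and no upper
bound on $\eps_n$ beyond $\eps_n\to0$. It applies in particular to the wavelet
priors of \cite{NS}.
\end{remark}

\section{Proofs I: Transition densities and exponential moments}

Constants, including those in $\lesssim$ and $\simeq$, may depend on the fixed
quantities in Theorem~\ref{main}. They never depend on $\vt$, on $n$ or on the
index of an eigenfunction, and ``for large $n$'' is uniform in $\vt$.

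We use the following standard facts about Sobolev spaces on a compact interval
\cite{LM,RS}. Let $\tau\ge1$. Then $H^\tau$ embeds into the continuous
functions and acts boundedly by multiplication on $H^{\tau'}$ for
$0\le\tau'\le\tau$. Composition with a smooth function preserves bounded
subsets of $H^\tau$. Finally,
\begin{equation}\label{interp}
\|f\|_{H^1}\lesssim\|f\|_{L^2}^{1-1/\tau}\|f\|_{H^\tau}^{1/\tau}.
\end{equation}
By these facts and \eqref{muS}, uniformly on $\Theta_s$,
\begin{equation}\label{coef}
\mu\simeq1,\qquad S\simeq1,\qquad
\|\mu\|_{H^s}+\|S\|_{H^s}+\|1/S\|_{H^s}\lesssim1 .
\end{equation}

\subsection{Eigenfunctions and transition densities}

The generator is $Lf=\frac12\sigma^2f''+bf'=(Sf')'/\mu$, with Neumann boundary
conditions. By Sturm--Liouville theory \cite{CL}, the space $L^2(\mu)$, with
inner product $\ip{\cdot}{\cdot}_\mu$, has an orthonormal basis
$e_0=1,e_1,e_2,\dots$ such that
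\begin{equation}\label{eig}
(Se_k')'=-\lambda_k\mu e_k,\qquad e_k'(0)=e_k'(1)=0,\qquad
0=\lambda_0<\lambda_1<\cdots,
\end{equation}
and $e_k$ has exactly $k$ zeros in $(0,1)$. The expansion of any $f\in H^1$
converges in $H^1$, and
\begin{equation}\label{H1}
\sum_k(1+\lambda_k)\ip{f}{e_k}_\mu^2=\int(\mu f^2+Sf'^2)\simeq\|f\|_{H^1}^2 .
\end{equation}
Comparison with the Neumann Laplacian by the min--max principle gives
$\lambda_k\gtrsim k^2$. Hence
\begin{equation}\label{sum}
\sum_k(1+\lambda_k)^{-1}\lesssim1 .
\end{equation}

Integrating \eqref{eig} gives $e_k'(x)=-\lambda_kS(x)^{-1}\int_0^x\mu e_k$. By
\eqref{coef} this implies
$\|e_k\|_{H^{\tau+2}}\lesssim(1+\lambda_k)\|e_k\|_{H^\tau}$ for
$0\le\tau\le s-1$. At most $s$ iterations yield
\begin{equation}\label{reg}
\|e_k\|_{H^{s+1}}\lesssim(1+\lambda_k)^s .
\end{equation}
Note that $H^{s+1}\subset C^2$. By \eqref{sum} and \eqref{reg}, the series
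\[
q_t(x,y)=\sum_ke^{-t\lambda_k}e_k(x)e_k(y)
\]
and its $t$-derivative converge in $C^2([0,1]^2)$, locally uniformly in $t>0$.

By It\^o's formula, $e^{\lambda_kt}e_k(X_t)$ is a martingale; the reflection
term vanishes by the boundary conditions. The span of the $e_k$ is dense in
$H^1$, hence in $C[0,1]$. So $X$ has transition density $q_t(x,y)\mu(y)$ at
time $t$. In particular $q_t\ge0$ and $p(x,y)=q_\Delta(x,y)\mu(y)$. The
operator $Pf(x)=\int p(x,y)f(y)\,dy$ is self-adjoint on $L^2(\mu)$, with
$Pe_k=e^{-\Delta\lambda_k}e_k$. By \eqref{sum} and \eqref{reg},
\begin{equation}\label{smooth}
\|Pf\|_{H^{s+1}}\lesssim\|f\|_2 .
\end{equation}

\begin{proposition}\label{dens}
We have $p(x,y)\simeq1$, uniformly in $x,y\in[0,1]$ and $\vt\in\Theta_s$.
\end{proposition}

\begin{proof}
The upper bound follows from \eqref{sum} and \eqref{reg}. For the lower bound
fix $x$ and $0<\delta<1$, and put
\[
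\xi_t=\xi_t^x=\delta+(1-\delta)q_t(x,\cdot),\qquad
G(t)=\int\mu\log\xi_t .
\]
Since $\int\mu\xi_t=1$, the function $\log\xi_t$ has a zero. Therefore
$|G(t)|\le\|\log\xi_t\|_\infty\le\|\xi_t'/\xi_t\|_2$, where the prime is the
space derivative. As $\mu\,\partial_t\xi_t=(S\xi_t')'$ with Neumann conditions,
integration by parts gives
\[
\frac{dG}{dt}=\int S\,(\xi_t'/\xi_t)^2\ge cG^2,
\]
where $c>0$ is a lower bound for $S$. If $G(t)<0$, then on $(0,t]$ the function
$-1/G$ is positive and has derivative at least $c$, so $-1/G(t)\ge ct$. In all
cases $G(t)\ge-1/(ct)$. Jensen's inequality at $t=\Delta/2$ now gives
\[
\int\mu\,\xi^x_{t}\,\xi^y_{t}
\ge\exp\Big(\int\mu\log\xi^x_t+\int\mu\log\xi^y_t\Big)\ge e^{-4/(c\Delta)} .
\]
As $\delta\to0$, the left side tends to $q_\Delta(x,y)$.
\end{proof}

\subsection{An exponential moment bound}

\begin{lemma}\label{mom}
There are $c,C>0$ such that, for all $\vt\in\Theta_s$, all $n$ and all bounded
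measurable $h:[0,1]^2\to\mathbb R$ with $\|h\|_2\le c$,
\[
\E_\vt\prod_{i=1}^n\big(1+h(Z_i)\big)
\le\exp\big(n|\E_\vt h(Z_1)|+Cn\|h\|_2^2\big).
\]
\end{lemma}

\begin{proof}
All norms in this proof, except $\|h\|_2$, refer to $L^2(\mu)$. Let $T$ be the
operator $Tf(x)=\int p(x,y)h(x,y)f(y)\,dy$. Then
$\eta:=\|T\|\lesssim\|h\|_2$ by the Cauchy--Schwarz inequality, and
$\bar h:=\E_\vt h(Z_1)=\ip{1}{T1}_\mu$. By the Markov property the left side
equals $\ip{1}{(P+T)^n1}_\mu$, which is at most $\|P+T\|^n$.

The operator $P$ fixes the constants. On their orthogonal complement it has
norm $e^{-\Delta\lambda_1}\le1-2\gamma$, for a constant $\gamma>0$. Choose $c$
so small that $\eta\le\gamma$. Take unit vectors $f_j=a_j+f_j^\perp$, $j=1,2$,
with $a_j$ constant and $f_j^\perp$ orthogonal to the constants. Put
$t_j=\|f_j^\perp\|$, so that $a_j^2+t_j^2=1$. Expanding, and using
$2xy\le x^2+y^2$ twice, we get
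\begin{align*}
\ip{f_1}{(P+T)f_2}_\mu
&\le|a_1a_2|+|\bar h|+\eta(t_1+t_2)+(1-\gamma)t_1t_2\\
&\le1+|\bar h|+\sum_{j=1}^2\Big(\eta t_j-\frac\gamma2t_j^2\Big)
\le1+|\bar h|+\frac{\eta^2}\gamma .
\end{align*}
Hence $\|P+T\|\le\exp(|\bar h|+\eta^2/\gamma)$.
\end{proof}

\section{Proofs II: The contraction theorem}

From now on $\eps=\eps_n$ is as in Theorem~\ref{main}.

\subsection{From tests to contraction}

\begin{proposition}\label{gen}
Suppose that there are sets $\mathcal B_n\subset\Theta_s$ with
$\Pi(\mathcal B_n)\ge e^{-C_0n\eps^2}$ for large $n$, on which
$\|p-p_0\|_2\lesssim\eps$. Then there is a constant $K_0$ with the following
property. If tests $\Psi_n=\Psi_n(X^{(n)})\in\{0,1\}$ and sets
$\mathcal A_n\subset\Theta_s$ satisfy
\begin{equation}\label{errors}
\E_0\Psi_n\le e^{-n\eps^2},\qquad
\sup_{\vt\in\mathcal A_n}\E_\vt(1-\Psi_n)\le e^{-K_0n\eps^2}
\end{equation}
for large $n$, then $\E_0\Pi(\mathcal A_n\mid X^{(n)})\le2e^{-n\eps^2}$ for
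large $n$.
\end{proposition}

\begin{proof}
For $\vt\in\mathcal B_n$ put $h=p_0/p-1$. By Proposition~\ref{dens} we have
$\|h\|_2\lesssim\eps$. Since $\int(p_0-p)(x,y)\,dy=0$, we also have
\[
0\le\E_0h(Z_1)=\iint\mu_0(x)\frac{(p_0-p)^2}{p}(x,y)\,dx\,dy\lesssim\eps^2 .
\]
The ratio $\mu_0/\mu$ is bounded, so Lemma~\ref{mom} gives
$\E_0\Lambda_\vt^{-1}\le e^{Cn\eps^2}$ for large $n$. Let
$Y=\int\Lambda_\vt\,d\Pi$. By the Cauchy--Schwarz inequality,
$\Pi(\mathcal B_n)^2\le Y\int_{\mathcal B_n}\Lambda_\vt^{-1}d\Pi$. Hence
$\E_0Y^{-1}\le e^{(C+C_0)n\eps^2}$.

Take $K_0=C+C_0+2$ and $U=(1-\Psi_n)\int_{\mathcal A_n}\Lambda_\vt\,d\Pi$. Then
$0\le U\le Y$, and $\E_0U\le e^{-K_0n\eps^2}$ by Fubini's theorem and
\eqref{errors}. Therefore
\[
\E_0\Pi(\mathcal A_n\mid X^{(n)})\le\E_0\Psi_n+\E_0\sqrt{U/Y}
\le e^{-n\eps^2}+\big(\E_0U\cdot\E_0Y^{-1}\big)^{1/2}\le2e^{-n\eps^2}.
\qedhere
\]
\end{proof}

\subsection{The small ball estimate}

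Let $(\nu_l,v_l)$ be the eigenpairs \eqref{eig} for $\vt_0$. Integration by
parts gives $\int Sv_l'e_k'=\lambda_k\int\mu v_le_k$ and
$\int S_0v_l'e_k'=\nu_l\int\mu_0v_le_k$. Subtracting, we obtain the basic
identity
\begin{equation}\label{key}
(\lambda_k-\nu_l)\ip{v_l}{e_k}_\mu
=\int(S-S_0)v_l'e_k'-\nu_l\int(\mu-\mu_0)v_le_k .
\end{equation}
Since $P$ is self-adjoint on $L^2(\mu)$, we also have
\begin{equation}\label{keyP}
\ip{(P-P_0)v_l}{e_k}_\mu
=(e^{-\Delta\lambda_k}-e^{-\Delta\nu_l})\ip{v_l}{e_k}_\mu .
\end{equation}

\begin{lemma}\label{small}
For all $\vt\in\Theta_s$ we have $\|p-p_0\|_2\lesssim\rho(\vt)$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(\vt)$ and $r(x)=\int_0^x(1/S_0-1/S)$. By \eqref{muS},
\[
r'=\frac2{\mu_0}\big(\sigma_0^{-2}-\sigma^{-2}\big)
+\frac{2(\mu-\mu_0)}{\sigma^2\mu\mu_0}.
\]
Integrate over $[0,x]$, treating the first term by parts; $1/\mu_0$ has a
bounded derivative. This gives $\|r\|_\infty\lesssim\rho$.

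As $S-S_0=r'SS_0$, the first integral in \eqref{key} equals
$\int r'\,(S_0v_l')(Se_k')$. We integrate it by parts using \eqref{eig}. There
are no boundary terms, and \eqref{key} becomes
\begin{equation}\label{parts}
(\lambda_k-\nu_l)\ip{v_l}{e_k}_\mu
=\lambda_k\ip{\alpha_l}{e_k}_\mu+\nu_l\ip{\beta_k}{v_l}_{\mu_0},
\end{equation}
where
\[
\alpha_l=rS_0v_l',\qquad\beta_k=rSe_k'-\frac{\mu-\mu_0}{\mu_0}\,e_k .
\]
By \eqref{H1} and $\|e_k\|_\infty\lesssim\|e_k\|_{H^1}$, we have
$\|\alpha_l\|_2^2\lesssim\rho^2(1+\nu_l)$ and
$\|\beta_k\|_2^2\lesssim\rho^2(1+\lambda_k)$.

The function $z\mapsto e^{\Delta-\Delta/z}$ has a bounded derivative on
$(0,1]$. Taking $z=1/(1+\lambda_k)$ and $z=1/(1+\nu_l)$ shows that
\[
|e^{-\Delta\lambda_k}-e^{-\Delta\nu_l}|
\lesssim\frac{|\lambda_k-\nu_l|}{(1+\lambda_k)(1+\nu_l)} .
\]
Together with \eqref{keyP} and \eqref{parts} this gives
\[
|\ip{(P-P_0)v_l}{e_k}_\mu|\lesssim
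\frac{|\ip{\alpha_l}{e_k}_\mu|}{1+\nu_l}
+\frac{|\ip{\beta_k}{v_l}_{\mu_0}|}{1+\lambda_k}.
\]
The inner products on the left are the coefficients of $(p-p_0)(x,y)/\mu_0(y)$
in the orthonormal basis $e_k(x)v_l(y)$ of $L^2(\mu\otimes\mu_0)$. Square and
sum, applying Parseval's identity in $k$ to the first term on the right and in
$l$ to the second. By \eqref{sum},
\[
\|p-p_0\|_2^2\lesssim\sum_l\frac{\|\alpha_l\|_2^2}{(1+\nu_l)^2}
+\sum_k\frac{\|\beta_k\|_2^2}{(1+\lambda_k)^2}\lesssim\rho^2 .\qedhere
\]
\end{proof}

\subsection{Stability from one eigenfunction}

Put $u=v_1$, $\nu=\nu_1$ and $\kappa=e^{-\Delta\nu}$. For $\vt\in\Theta_s$
define
\[
g=(P-P_0)u=Pu-\kappa u,\qquad
\omega(\vt)=\|g\|_{H^1}+\|\mu-\mu_0\|_2 .
\]
By \eqref{smooth} we have $\|g\|_{H^{s+1}}\lesssim1$. In particular $\omega$ is
bounded on $\Theta_s$.

\begin{lemma}\label{stab}
For all $\vt\in\Theta_s$,
\[
\|\sigma^2-\sigma_0^2\|_{L^2[A,B]}\lesssim\omega(\vt),\qquad
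\|b-b_0\|_{L^2[A,B]}\lesssim\omega(\vt)^{(s-1)/s}.
\]
\end{lemma}

\begin{proof}
For $\lambda\ge0$ we have
$|\lambda-\nu|\lesssim(1+\lambda)|e^{-\Delta\lambda}-e^{-\Delta\nu}|$. Indeed,
the ratio of the two sides is continuous for $\lambda\ne\nu$ and has finite
limits at $\nu$ and at $\infty$. So \eqref{keyP} gives
\begin{equation}\label{inv}
|(\lambda_k-\nu)\ip{u}{e_k}_\mu|\lesssim(1+\lambda_k)|\ip{g}{e_k}_\mu| .
\end{equation}
Let $\phi(x)=\int_0^x(S-S_0)u'$, so that
$\|\phi\|_{H^1}\lesssim\|\phi'\|_2$. Multiply \eqref{key}, with $l=1$, by
$\ip{\phi}{e_k}_\mu$ and sum over $k$. The expansion of $\phi$ converges in
$H^1$, so
\[
\|\phi'\|_2^2=\sum_k(\lambda_k-\nu)\ip{u}{e_k}_\mu\ip{\phi}{e_k}_\mu
+\nu\int(\mu-\mu_0)u\phi\lesssim\omega(\vt)\|\phi\|_{H^1},
\]
by \eqref{inv}, the Cauchy--Schwarz inequality and \eqref{H1}. Thus
$\|(S-S_0)u'\|_2\lesssim\omega(\vt)$.

The function $u$ has a single zero $x_0$ in $(0,1)$. By \eqref{eig}, $S_0u'$
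vanishes at $0$ and $1$ and is strictly monotone on each of $[0,x_0]$ and
$[x_0,1]$. So $u'$ has no zero in $(0,1)$, and $|u'|\gtrsim1$ on $[A,B]$. It
follows that $\|S-S_0\|_{L^2[A,B]}\lesssim\omega(\vt)$. Then \eqref{interp} on
$[A,B]$ and \eqref{coef} give
$\|S'-S_0'\|_{L^2[A,B]}\lesssim\omega(\vt)^{(s-1)/s}$. Both claims now follow
from $\sigma^2=2S/\mu$, $b=S'/\mu$ and $\|\mu-\mu_0\|_2\le\omega(\vt)$.
\end{proof}

\subsection{The tests}

\begin{proposition}\label{tests}
For every $K_0>0$ there are a constant $M'$ and tests $\Psi_n$ such that, for
large $n$, \eqref{errors} holds with
$\mathcal A_n=\{\vt\in\Theta_s:\omega(\vt)>M'\eps^{s/(s+1)}\}$.
\end{proposition}

\begin{proof}
Let $N=\lceil\eps^{-1/(s+1)}\rceil$ and divide $[0,1]$ into $N$ equal
intervals. Let $V$ be the space of functions that are polynomials of degree at
most $\lceil s\rceil$ on each interval. Let $\pi$ be the orthogonal projection
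of $L^2[0,1]$ onto $V$. We have $\dim V\lesssim N\lesssim n\eps^2$ by
\eqref{dim}. The standard estimates for piecewise polynomials
\cite[Chapters 4 and 14]{BS} are
\begin{equation}\label{poly}
\|\phi\|_\infty\lesssim\sqrt N\|\phi\|_2\quad(\phi\in V),\qquad
\|f-\pi f\|_2\lesssim N^{-\tau}\|f\|_{H^\tau}\quad(0\le\tau\le s+1).
\end{equation}

\emph{Step 1: the statistics.} Give $V\times V$ the Euclidean norm
$|(\phi,\chi)|^2=\|\phi\|_2^2+\|\chi\|_2^2$. For a unit vector $w=(\phi,\chi)$
put
\[
f_w(x,y)=\phi(x)\big(u(y)-\kappa u(x)\big)+\chi(x),\qquad
\hat f_w=\frac1n\sum_{i=1}^nf_w(Z_i).
\]
Conditioning on the first coordinate of $Z_i$ gives
\begin{equation}\label{mean}
\E_\vt\hat f_w-\E_0\hat f_w=\int\phi\mu g+\int\chi(\mu-\mu_0)=\ip{w}{m_\vt},
\end{equation}
where $m_\vt=\big(\pi(\mu g),\,\pi(\mu-\mu_0)\big)$.

Let $f=f_w-\E_\vt f_w(Z_1)$. Then $\|f\|_2\lesssim1$ and
$\eps\|f\|_\infty\lesssim\eps\sqrt N\to0$. For large $n$ the function
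$h=e^{\eps f}-1$ therefore satisfies $|h|\le2\eps|f|$ and
$|h-\eps f|\le\eps^2f^2$. So $\|h\|_2\lesssim\eps$ and
$|\E_\vt h(Z_1)|\lesssim\eps^2$. Lemma~\ref{mom} and Markov's inequality give a
constant $C_1$ such that, for all $\vt$, all unit vectors $w$ and all $K>0$,
\begin{equation}\label{dev}
\PP_\vt\big(\hat f_w-\E_\vt\hat f_w\ge K\eps\big)\le e^{-(K-C_1)n\eps^2}.
\end{equation}

\emph{Step 2: the error probabilities.} Let $\mathcal N$ be a maximal
$\frac12$-separated subset of the unit sphere of $V\times V$. Comparing volumes
gives $|\mathcal N|\le5^{2\dim V}\le e^{C_2n\eps^2}$. By maximality,
$\max_{w\in\mathcal N}\ip{w}{m}\ge|m|/2$ for every $m\in V\times V$. Take
$K=C_1+C_2+K_0+1$ and
\[
\Psi_n=1\Big\{\max_{w\in\mathcal N}\big(\hat f_w-\E_0\hat f_w\big)
\ge K\eps\Big\}.
\]
A union bound in \eqref{dev} gives $\E_0\Psi_n\le e^{-n\eps^2}$. Suppose that
$|m_\vt|\ge4K\eps$. By \eqref{mean}, some $w\in\mathcal N$ satisfies
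$\E_\vt\hat f_w-\E_0\hat f_w\ge2K\eps$. Then $\Psi_n=0$ forces
$\hat f_w-\E_\vt\hat f_w\le-K\eps$. Applying \eqref{dev} to $-w$ gives
$\E_\vt(1-\Psi_n)\le e^{-K_0n\eps^2}$.

\emph{Step 3: the remaining parameters.} It remains to show that
$|m_\vt|<4K\eps$ implies $\omega(\vt)\lesssim\eps^{s/(s+1)}$, with a constant
depending on $K$. By \eqref{poly} and \eqref{coef},
\[
\|\mu-\mu_0\|_2\lesssim|m_\vt|+N^{-s}\lesssim\eps^{s/(s+1)} .
\]
Since $\mu\simeq1$ and $\|g\|_{H^{s+1}}\lesssim1$, we also have
\[
\|g\|_2^2\lesssim\int g\,\mu g=\int g\,\pi(\mu g)+\int(g-\pi g)\,\mu g
\lesssim\|g\|_2\big(|m_\vt|+N^{-s-1}\big).
\]
So $\|g\|_2\lesssim\eps$. Then \eqref{interp} with $\tau=s+1$ gives
$\|g\|_{H^1}\lesssim\eps^{s/(s+1)}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By \eqref{prior} and Lemma~\ref{small}, Proposition~\ref{gen} applies with
$\mathcal B_n=\{\rho(\vt)\le C_0\eps\}$. Use the tests of
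Proposition~\ref{tests} for the resulting constant $K_0$. For large $n$ this
gives
\[
\E_0\Pi\big(\omega(\vt)>M'\eps^{s/(s+1)}\mid X^{(n)}\big)\le2e^{-n\eps^2}.
\]
For every $\vt$ outside this set, Lemma~\ref{stab} gives
$\|\sigma^2-\sigma_0^2\|_{L^2[A,B]}\lesssim\eps^{s/(s+1)}$ and
$\|b-b_0\|_{L^2[A,B]}\lesssim\eps^{(s-1)/(s+1)}$. \qed

\end{document}
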